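\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{bigtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\p}{\partial}
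\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\title{A short proof of uniqueness in the Calder\'on problem\\
for the Dirac operator with chiral boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Valero has proved that, for $m\neq0$, the boundary conjugation map of a twisted
Dirac operator $D_A-m$ determines the Taylor series of the metric and connection
at the boundary, and that for real-analytic data it determines the manifold and
the twisted spinor bundle with its connection. We give a short proof of both
theorems. Boundary determination is reduced to one identity on a half-space, in
which the chirality operator separates the mass from the other terms. The global
isomorphism is then built from geodesics and parallel transport. The proof needs
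no assumption on the Dirichlet spectrum of $D_A^2$, and it also recovers the
connection in dimension $2$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Calder\'on \cite{Calderon} asked whether electrical measurements on the surface of
a body determine its conductivity. In geometric terms, the question is whether the
boundary values and normal derivatives of harmonic functions determine a compact
Riemannian manifold. Valero \cite{Valero} posed the corresponding question for a
twisted Dirac operator. In that problem one prescribes half of the boundary value
of a solution of $(D_A-m)\psi=0$ and measures the other half. He called the
resulting operator the boundary conjugation map, and proved a boundary
determination theorem for smooth data and a uniqueness theorem for real-analytic
data. Our aim is to prove these two theorems by a much shorter argument.

For the Laplacian, Lee and Uhlmann \cite{LeeU} read off the Taylor series of the
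metric from the symbol of the Dirichlet-to-Neumann map, and deduced uniqueness for
analytic metrics under topological and convexity assumptions. Lassas and Uhlmann
\cite{LU} removed these assumptions. Lassas, Taylor and Uhlmann \cite{LTU} then
gave a proof in which Green's functions embed the manifold in a Sobolev space, and
Gabdurakhmanov and Kokarev \cite{GK} extended it to vector bundles. In the Poisson
embedding approach of Lassas, Liimatainen and Salo \cite{LLS}, a point is labelled
by the values that solutions take there, and a local identification is continued by
Runge approximation and harmonic coordinates; see \cite{CLLT} for a recent version
with a potential. Uniqueness for smooth metrics at zero frequency has been announced
in \cite{OpenAI}. That work concerns the scalar Laplacian and is not used here.

For Dirac operators on a known background, lower-order terms were recovered by Salo
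and Tzou \cite{ST} on domains in $\R^3$, and by Albin, Guillarmou, Tzou and Uhlmann
\cite{AGTU} on Riemann surfaces. In \cite{Valero} the metric is unknown as well. The
proof there computes the symbol of the Dirichlet-to-Neumann map of $D_A^2-m^2$,
keeping the two highest orders of normal derivatives in every term, derives from it
the symbol of the boundary conjugation map, and takes traces. Dimensions $2$ and
$4$ need their own computations. The global step uses the embedding method of
\cite{LTU,GK}. The sequel \cite{Valero2}, on the conformally invariant case $m=0$
with MIT boundary conditions, relies on the same symbol computation and again on an
embedding by Green's kernels. We know of no other proof of the theorems of
\cite{Valero}.

\subsection{Main results}\label{subsec:main}

For $i=1,2$, let $(M_i,g_i)$ be a compact Riemannian spin manifold of dimension
$n\geq2$ with boundary, $\bS_i$ a complex spinor bundle, and $E_i$ a Hermitian
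bundle with a unitary connection $A_i$. Suppose that $\cE_i=\bS_i\otimes E_i$
carries a chirality operator, and let $D_i$ be its Dirac operator. Let $m\in\R$ lie
outside the chiral spectra of $D_1$ and $D_2$. We assume that the two boundaries
are identified along a non-empty open set $\sU$, and write $\Theta_i$ for the
boundary conjugation map of $D_i-m$ on $\sU$. These notions, and that of an
equivalence $J=\sigma\otimes\chi$ between $\Theta_1$ and $\Theta_2$, are recalled in
Section \ref{sec:prelim}. We denote by $t$ the distance to the boundary and by $H_i$
the mean curvature of its level sets.

\begin{bigtheorem}\label{thm:boundary}
Suppose that the data are smooth and that $J=\sigma\otimes\chi$ is an equivalence
between $\Theta_1$ and $\Theta_2$.
\begin{enumerate}
\item[\textup{(1)}] Let $m\neq0$. Then $g_1$ and $g_2$ have the same Taylor series
along $\sU$ in boundary normal coordinates. So do $A_1$ and $A_2$, in unitary frames
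that correspond under $\chi$ on $\sU$ and satisfy $A_i(\p_t)=0$.
\item[\textup{(2)}] Let $m=0$ and $n\geq3$. Then the metrics induced on $\sU$ differ
by a locally constant factor. If they are equal, and if $\p_t^jH_1=\p_t^jH_2$ on
$\sU$ for all $j\geq0$, then the conclusions of \textup{(1)} hold.
\end{enumerate}
\end{bigtheorem}

\begin{bigtheorem}\label{thm:global}
Suppose that $M_1$ and $M_2$ are connected, that the data are real-analytic up to
the boundary, that $m\neq0$, and that $J$ is an equivalence between $\Theta_1$ and
$\Theta_2$. Then $J$ extends to a real-analytic unitary isomorphism
$\Phi:\cE_1\to\cE_2$ which covers an isometry $\vp:M_1\to M_2$ with
$\vp|_{\sU}=\id$, and which preserves the twisted spin connections and Clifford
multiplication. Moreover, there are a Hermitian line bundle $L$ over $M_1$ with a
flat unitary connection $\nabla^L$, and a unitary isomorphism
$\Phi_E:E_1\otimes L\to E_2$ covering $\vp$, such that
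$\Phi_E^*\nabla^{A_2}=\nabla^{A_1}\otimes\nabla^L$.
\end{bigtheorem}

\begin{corollary}\label{cor:gauge}
If $\vp$ lifts to the spin structures, for instance if $H^1(M_1,\Z_2)=0$, then $A_1$
and $\vp^*A_2$ are globally gauge equivalent.
\end{corollary}

Theorems \ref{thm:boundary} and \ref{thm:global} contain the two main theorems of
\cite[\S1.1]{Valero}. There it is also assumed that $m^2$ is not a Dirichlet
eigenvalue of $D_i^2$, and that the operators are untwisted when $n=2$.

To prove Theorem \ref{thm:boundary} we compare the two first-order operators
directly. If they agree to some order at the boundary, then the leading part of
their difference satisfies one linear identity (Proposition \ref{prop:compare}). For
$n\geq3$, this identity leaves only a conformal factor undetermined. A change of the
normal variable moves that factor into the mass term. The mass term commutes with
the chirality operator and all other terms anticommute with it, so the same identity
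at the next order determines the factor, and the other terms never have to be
computed. For Theorem \ref{thm:global} we continue the local isomorphism over
geodesic balls. The only analytic input beyond elliptic regularity is that solutions
distinguish the vectors of $\cE_i$. We need no embedding, no asymptotics of Green's
kernels and no coordinates made from solutions.

Several of the ideas are borrowed. Boundary determination by concentrating solutions
goes back to Kohn and Vogelius \cite{KV}; it was used for metrics in \cite{KY} and
for Dirac potentials in \cite{ST}. Studying only the leading difference of two
operators is familiar from, for example, \cite{JSB}. Trading a conformal factor for
a potential is standard \cite{DKSU}, as is removing a connection on a surface by a
non-unitary gauge transformation \cite{AGTU}. That the mass fixes the conformal
factor one order later was found in \cite{Valero}. Matching points by the values of
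solutions is the idea of \cite{LLS}. The continuation of analytic isometries is
classical \cite{Myers}, \cite[\S VI.6]{KN}, and was already used in \cite{LeeU}.

Section \ref{sec:prelim} contains the definitions and the standard facts that we
quote. Theorem \ref{thm:boundary} is proved in Section \ref{sec:boundary}, and
Theorem \ref{thm:global} and its corollary in Section \ref{sec:global}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Twisted Dirac operators}

We drop the index $i$ for the moment. The bundle $\bS$ is associated with a spin
structure and a fixed complex Clifford module, which need not be irreducible. A
local oriented orthonormal frame $(e_j)$ determines a unitary frame of $\bS$ up to
sign, called a canonical frame. In it, Clifford multiplication $\gamma(e_j)$ is a
constant skew-Hermitian matrix $\gamma_j$, and
$\gamma_j\gamma_k+\gamma_k\gamma_j=-2\delta_{jk}$. Given also a unitary frame of $E$,
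the connection and the Dirac operator of $\cE=\bS\otimes E$ are
\begin{equation}\label{eq:dirac}
\nabla_X=X+\frac14\sum_{j,k}g(\nabla_Xe_j,e_k)\gamma_j\gamma_k+A(X),
\qquad D=\sum_j\gamma_j\nabla_{e_j}.
\end{equation}
Here $\gamma_j$ acts on the factor $\bS$ and the skew-Hermitian matrix $A(X)$ acts on
the factor $E$. With $\nu$ the inward unit normal, Green's formula
\cite[\S II.5]{LM} reads
\begin{equation}\label{eq:green}
\int_M\langle D\psi,\psi'\rangle-\langle\psi,D\psi'\rangle
=-\int_{\p M}\langle\gamma(\nu)\psi,\psi'\rangle .
\end{equation}

We use two facts about an elliptic system $P$ on an open set. First, $P$ has a
parametrix \cite[\S III.4]{LM}. Thus a distribution $u$ is smooth wherever $Pu$ is,
and for each compactly supported distribution $F$ there is a compactly supported
distribution $u$ with $Pu-F$ smooth. Second, if the coefficients of $P$ are
real-analytic, then so are the solutions of $Pu=0$ \cite{MN}.

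\subsection{The chiral boundary value problem}

A \emph{chirality operator} is a parallel unitary involution $\Pi$ of $\cE$ that
anticommutes with every $\gamma(X)$. Over $\p M$ it gives the Hermitian involution
$\tau=\gamma(\nu)\Pi$, which anticommutes with $\gamma(\nu)$ and commutes with
$\gamma(X)$ for tangential $X$. Let $\bV^\pm$ be the $\pm1$ eigenbundles of $\tau$,
and let $\bB^\pm=\frac12(1\pm\tau)$ be the projections onto them. Note that
$\gamma(\nu)$ interchanges $\bV^+$ and $\bV^-$.

The boundary condition $\bB^+\psi=0$ is elliptic and self-adjoint for $D$
\cite{HMR,BB}, and its eigenvalues form the \emph{chiral spectrum}. We use this in
the following form. If $m\in\R$ is not such an eigenvalue, then for smooth $F$ and
$f$ the problem $(D-m)\psi=F$, $\bB^+\psi=f$ has a unique solution that is smooth up
to the boundary, and
\begin{equation}\label{eq:estimate}
\|\psi\|_{H^1(M)}\leq C\|(D-m)\psi\|_{L^2(M)}\qquad\text{whenever }\bB^+\psi=0 .
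\end{equation}
For $f\in C_c^\infty(\sU,\bV^+)$, let $\psi_f$ be the solution with $F=0$. The
\emph{boundary conjugation map} is $\Theta f=\bB^-\psi_f|_{\sU}$. Two such maps are
compared as in \cite[\S2.2]{Valero}.

\begin{definition}\label{def:equiv}
Let $R:TM_1|_{\sU}\to TM_2|_{\sU}$ be an orientation-preserving isometry of vector
bundles, let $\sigma:\bS_1|_{\sU}\to\bS_2|_{\sU}$ be a bundle map taking the canonical
frames of each $(e_j)$ to those of $(Re_j)$, and let $\chi:E_1|_{\sU}\to E_2|_{\sU}$
be a unitary isomorphism. Then $J=\sigma\otimes\chi$ is an \emph{equivalence} between
$\Theta_1$ and $\Theta_2$ if $J\bV_1^+=\bV_2^+$ and $J\Theta_1=\Theta_2J$.
\end{definition}

We only require $J$ and the identification of the boundaries to be smooth. From now
on we identify the two bundles over $\sU$ by $J$, so that our hypothesis becomes
\begin{equation}\label{eq:hyp}
\psi^1_f=\psi^2_f\quad\text{on }\sU,\qquad\text{for all }f\in C_c^\infty(\sU,\bV^+).
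\end{equation}

\section{Boundary determination}\label{sec:boundary}

We work near a point $p\in\sU$, in boundary normal coordinates $z=(x,t)$ on $M_1$ and
$M_2$ that come from the same chart $x$ on $\sU$. The indices $a,b,c$ run from $1$ to
$n-1$. The symbol $O(t^k)$ means $t^k$ times a smooth function, and $O(t^k)\p$ means
a sum of first derivatives with such coefficients.

\subsection{The two operators near the boundary}\label{subsec:frames}

Choose an oriented orthonormal frame $(e^{(1)}_j)$ of $TM_1$ along $\sU$ near $p$,
with $e_n^{(1)}=\nu_1$, and a canonical frame for it. Choose a unitary frame of $E_1$
along $\sU$ that is parallel on the coordinate rays from $p$. Transfer the last two
frames to $M_2$ by $\sigma$ and $\chi$. A vector $X$ is normal exactly when
$\gamma(X)$ anticommutes with $\tau$. Since $J\tau_1=\tau_2J$, it follows that
$R\nu_1=\eps\nu_2$ with $\eps=\pm1$. Put $e_j^{(2)}=\eps Re^{(1)}_j$, so that
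$e_n^{(2)}=\nu_2$. Now extend all the frames by parallel transport along the normal
geodesics. Then $e^{(i)}_n=\p_t$, the $e^{(i)}_a$ are tangent to the level sets of
$t$, and $A_i(\p_t)=0$. Formula \eqref{eq:dirac}, applied to the frames
$(e_j^{(i)})$, represents $D_1$ and $\eps D_2$. Accordingly we set $m_1=m$ and
$m_2=\eps m$.

As $\Pi_i$ commutes with $\gamma_j\gamma_k$, the equation $\nabla\Pi_i=0$ reads
$d\Pi_i+[A_i,\Pi_i]=0$. By the choice of frames, $\Pi_1$ is therefore a constant
matrix $\Pi$. The matrix $\eps\Pi_2$ is independent of $t$ and equals $\Pi$ at $t=0$,
so it too is $\Pi$. Hence $A_1$ and $A_2$ commute with $\Pi$, and $\bV^\pm$ are fixed
vector spaces. We call a matrix \emph{even} if it commutes with $\Pi$ and \emph{odd}
if it anticommutes with $\Pi$. The even part of a matrix $Q$ is
$\frac12(Q+\Pi Q\Pi)$.

Omitting the index $i$, let $\omega_{abc}=g(\nabla_{e_a}e_b,e_c)$ and $A_a=A(e_a)$, and
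let $e$ be the matrix of the components of the $e_a$ in the coordinates $x$. The
second fundamental form is symmetric, so its contribution to \eqref{eq:dirac} is
\begin{equation}\label{eq:H}
\frac12\sum_{a,b}g(\nabla_{e_a}e_b,e_n)\gamma_a\gamma_b\gamma_n=-\frac{n-1}2H\gamma_n,
\qquad\text{where }(n-1)H=-\operatorname{div}\p_t=\p_t\log|\det e| .
\end{equation}
This term is removed by the substitution $\psi=\rho u$ with
$\rho=(\det e(x,t)/\det e(x,0))^{1/2}$, which does not change boundary values. The
equation $(D_i-m)\psi=0$ becomes $P_iu=0$, where
\begin{equation}\label{eq:P}
P_i=\gamma_n\p_t+\sum_a\gamma_a\big(e^{(i)}_a+A^{(i)}_a\big)+\Omega_i-m_i,
\qquad
\Omega=\frac14\sum_{a,b,c}\omega_{abc}\gamma_a\gamma_b\gamma_c+\sum_ae_a(\log\rho)\gamma_a .
\end{equation}
Every term of $P_i$ except $m_i$ is odd. By Koszul's formula, the $\omega_{abc}$ are
linear combinations of the coefficients of the brackets $[e_a,e_b]$ in the frame
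$(e_c)$. So $\Omega$ contains no $t$-derivatives of $e$, and for $k\geq1$,
\begin{equation}\label{eq:Omega}
e^{(2)}-e^{(1)}=O(t^k)\quad\Longrightarrow\quad\Omega_2-\Omega_1=O(t^k).
\end{equation}

\subsection{Rescaling to a half-space}\label{subsec:rescale}

Take any boundary point of the chart as the origin. Given a basis $(e_a)$ of
$\R^{n-1}$, consider the constant coefficient operator
\begin{equation}\label{eq:model}
T_0=\gamma_n\p_t+\sum_a\gamma_ae_a
\end{equation}
on $\{t\geq0\}$. For a covector $\xi\neq0$, write $\xi_a=\xi(e_a)$,
$|\xi|^2=\sum\xi_a^2$ and $\gamma(\xi)=\sum\xi_a\gamma_a$. The Fourier transform in $x$
turns $T_0$ into
\[
\gamma_n\big(\p_t+|\xi|S_\xi\big),\qquad S_\xi=-i\gamma_n\gamma(\xi)/|\xi| .
\]
The matrix $S_\xi$ is an even Hermitian involution which anticommutes with
$\gamma_n$ and with $\tau$. Let $\pi_\xi=\frac12(1+S_\xi)$, and let $\cN_\xi$ be its
range. Since $S_\xi$ interchanges $\bV^+$ and $\bV^-$, the map $\bB^+:\cN_\xi\to\bV^+$
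is bijective, with inverse $1+S_\xi$.

Let $\sS$ be the space of vector-valued functions $u$ on $\{t\geq0\}$ such that
$\hat u=e^{-t|\xi|}q(\xi,t)$, where $q$ is a polynomial in $t$ with coefficients in
$C_c^\infty(\R^{n-1}\setminus0)$. It is preserved by differentiation and by
multiplication by polynomials in $z$. Its elements are bounded, and therefore rapidly
decreasing. In this subsection $f$ denotes a $\bV^+$-valued function with
$\hat f\in C_c^\infty(\R^{n-1}\setminus0)$.

\begin{lemma}\label{lem:model}
For each $F\in\sS$ and each $f$, there is a unique $u\in\sS$ with $T_0u=F$ and
$\bB^+u|_{t=0}=f$. If $F=0$, then $\hat u=e^{-t|\xi|}(1+S_\xi)\hat f$.
\end{lemma}

\begin{proof}
On the polynomial $q$, the operator $\gamma_n^{-1}T_0$ acts as $\p_t$ in $\cN_\xi$ and
as $\p_t-2|\xi|$ in $\cN_\xi^\perp$. On polynomials, the first of these is onto and has
the constants as its kernel, and the second is bijective. So $q$ exists and is unique
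up to an $\cN_\xi$-valued function of $\xi$, which the boundary condition fixes.
\end{proof}

We call $P$ a \emph{form of $P_i$} if its first-order part at the origin is
\eqref{eq:model} for some basis $(e_a)$, and if it is obtained from $P_i$ by the
following operations: multiplying on the left by an invertible matrix function,
composing on the right with a matrix function equal to $1$ on $\{t=0\}$, and changing
coordinates by a map equal to the identity on $\{t=0\}$. None of these affects the
boundary values of solutions.

For such a $P$, define $P^h$ by $P[u(\cdot/h)]=h^{-1}(P^hu)(\cdot/h)$. Taylor expansion
of the coefficients gives $P^h\sim\sum_{l\geq0}h^lT_l$, where the $T_l$ have polynomial
coefficients. By Lemma \ref{lem:model}, each $f$ determines $u_0,u_1,\dots\in\sS$
through
\begin{equation}\label{eq:transport}
T_0u_l=-\sum_{j=1}^lT_ju_{l-j},\qquad \bB^+u_0|_{t=0}=f,\qquad
\bB^+u_l|_{t=0}=0\quad(l\geq1).
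\end{equation}

\begin{lemma}\label{lem:traces}
Let $P$ and $P'$ be forms of $P_1$ and $P_2$, and let $(u_l)$ and $(u'_l)$ be the
sequences they associate with the same $f$. Then $u_l=u'_l$ on $\{t=0\}$ for all $l$.
\end{lemma}

\begin{proof}
Let $\kappa$ be a cutoff function with small support that equals $1$ near the origin.
Fix $N$, and put
\[
u^h(z)=\kappa(z)\sum_{l\leq N}h^lu_l(z/h),\qquad f_h(x)=\kappa(x,0)f(x/h).
\]
For $hz\in\operatorname{supp}\kappa$, the coefficients of $P^h-\sum_{l\leq N}h^lT_l$
are bounded by $Ch^{N+1}(1+|z|)^{N+1}$. As the $u_l$ decrease rapidly and satisfy
\eqref{eq:transport}, we get $\sup|Pu^h|\leq Ch^N$. Thus $u^h$ defines a smooth section
$\psi^h$ of $\cE_1$, with the same boundary values, such that $\bB^+\psi^h=f_h$ and
$\|(D_1-m)\psi^h\|_{L^2}\leq Ch^N$. By \eqref{eq:estimate} and the trace theorem,
$\|\psi^1_{f_h}-\psi^h\|_{L^2(\p M_1)}\leq Ch^N$. Substituting $x=hy$, we obtain
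\[
\psi^1_{f_h}(hy,0)=\sum_{l\leq N}h^lu_l(y,0)+O\big(h^{N-(n-1)/2}\big)
\]
in $L^2$ on every bounded set of $y$, as $h\to0$. The same holds for $\psi^2_{f_h}$ and
the $u'_l$. The left-hand sides agree by \eqref{eq:hyp}, and $N$ is arbitrary, so the
coefficients agree.
\end{proof}

\begin{proposition}\label{prop:compare}
Let $P$ and $P'$ be forms of $P_1$ and $P_2$, and suppose that for some $k\geq1$,
\[
P'-P=t^k\Big(\sum_aC_ae_a+C_n\p_t\Big)+t^{k-1}Z
\]
with smooth matrices $C_j$ and $Z$. Then for every unit covector $\xi$ we have, at the
origin,
\begin{equation}\label{eq:key}
\pi_\xi Q(\xi)\pi_\xi=0,\qquad\text{where }
Q(\xi)=Z+\frac k2\Big(i\sum_a\xi_aC_a-C_n\Big).
\end{equation}
In particular, the following hold for any matrices $\mu,\beta,\alpha_a$ acting on the
factor $E$, and any real matrix $(B_{ab})$, all independent of $\xi$.
\begin{enumerate}
\item[\textup{(a)}] If the even part of $Q(\xi)$ is $\mu+\gamma_n\gamma_1\beta$, then
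$\mu=\beta=0$.
\item[\textup{(b)}] If $n\geq3$ and
$Q(\xi)=\sum_a\gamma_a\big(\alpha_a+\frac{ik}2\sum_bB_{ab}\xi_b\big)$, then every
$\alpha_a$ vanishes and $B$ is a multiple of the identity.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $T'_l=T_l$ for $l<k$, and $W=T'_k-T_k$ is obtained from $P'-P$ by freezing $C_j$
and $Z$ at the origin. Hence $u'_l=u_l$ for $l<k$, and $w=u'_k-u_k$ satisfies
$T_0w=-Wu_0$. By Lemma \ref{lem:traces}, $w$ vanishes on $\{t=0\}$.

Given a unit $\xi$ and $v\in\cN_\xi$, choose $f$ so that $\hat u_0(\xi,t)=e^{-t}v$. Take
the Fourier transform of $T_0w=-Wu_0$ and multiply by $e^{-t}\pi_\xi$. Since
$\pi_\xi\gamma_nS_\xi=-\pi_\xi\gamma_n$, the result is
\[
\p_t\big(e^{-t}\pi_\xi\gamma_n\hat w\big)
=-e^{-2t}\pi_\xi\Big(t^k\Big(i\sum_a\xi_aC_a-C_n\Big)+t^{k-1}Z\Big)v .
\]
Integration over $t>0$ gives $0=-2^{-k}(k-1)!\,\pi_\xi Q(\xi)v$, which is
\eqref{eq:key}.

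For (a) and (b), note that $\pi_\xi$ is non-zero and acts on the factor $\bS$. So a
matrix $q$ acting on the factor $E$ vanishes as soon as $q\pi_\xi=0$.

(a) As $\Pi$ commutes with $\pi_\xi$, the even part of $Q(\xi)$ also satisfies
\eqref{eq:key}. For $(\xi_a)=(\pm1,0,\dots,0)$ we have $\gamma_n\gamma_1=\pm i$ on
$\cN_\xi$. Hence $\mu\pm i\beta=0$.

(b) Let $\eta$ be a unit covector orthogonal to $\xi$. Then $\gamma(\eta)$ commutes with
$\pi_\xi$, so $\gamma(\eta)Q(\xi)+Q(\xi)\gamma(\eta)$ also satisfies \eqref{eq:key}. By
the Clifford relations, this means that
\[
\sum_a\eta_a\alpha_a+\frac{ik}2\sum_{a,b}\eta_aB_{ab}\xi_b=0 .
\]
Replacing $\xi$ by $-\xi$ shows that both sums vanish. Since $n-1\geq2$, every $\eta$ is
orthogonal to some $\xi$, so $\alpha_a=0$. Moreover, every $\xi$ is an eigenvector of
$B$, so $B$ is a multiple of the identity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:boundary}}\label{subsec:proof1}

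We apply Section \ref{subsec:rescale} at every boundary point of the chart, and
abbreviate $e_a=e_a^{(1)}$.

\medskip
\noindent\textbf{Determining the metric on $\sU$.}
Apply Lemma \ref{lem:traces} to $P_1$ and $P_2$ with $l=0$. By Lemma \ref{lem:model},
their matrices $S_\xi$ agree on $\bV^+$. Clifford multiplication by a non-zero real
vector is injective, so the vectors $(\xi(e_a))_a$ and $(\xi(e^{(2)}_a))_a$ have the same
direction for every $\xi\neq0$. It follows that $e^{(2)}_a=\lambda e_a$ at $t=0$, for a
smooth function $\lambda(x)>0$. Put $\theta_a=e_a(\log\lambda)$. At $t=0$, Koszul's
formula gives
$\lambda^{-1}\omega^{(2)}_{abc}=\omega^{(1)}_{abc}-\delta_{ac}\theta_b+\delta_{ab}\theta_c$.
Since $\sum_a\gamma_a\gamma_b\gamma_a=(n-3)\gamma_b$ and $\rho_i=1$ there, we obtain
\[
\lambda^{-1}\Omega_2=\Omega_1-\frac{n-2}2\sum_a\theta_a\gamma_a\qquad\text{at }t=0 .
\]

Let $P'$ be the operator $\lambda^{-1}P_2$ written in the coordinates $(x,s)$, where
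$s=\lambda t$. In these coordinates $\lambda^{-1}\p_t$ becomes $\p_s$, and
$\lambda^{-1}e_a^{(2)}$ becomes $e_a+s\sum_bB_{ab}e_b+s\theta_a\p_s+O(s^2)\p$, where
$e_a$ is evaluated at $(x,s)$ and $B(x)$ is some real matrix. After renaming $s$ as $t$,
Proposition \ref{prop:compare} applies to $P_1$ and $P'$ with $k=1$ and
\[
Q(\xi)=m_1-\frac{m_2}\lambda+\sum_a\gamma_a\Big(\lambda^{-1}A_a^{(2)}-A_a^{(1)}
-\frac{n-1}2\theta_a+\frac i2\sum_bB_{ab}\xi_b\Big).
\]
The sum is odd, so (a) gives $m_2=\lambda m_1$. If $m\neq0$, this forces $\eps=1$ and
$\lambda=1$. If $m=0$ and $n\geq3$, then (b) gives
$\lambda^{-1}A_a^{(2)}-A_a^{(1)}=\frac{n-1}2\theta_a$. The left-hand side is
skew-Hermitian and the right-hand side is a real scalar. Hence $\theta_a=0$ and
$\lambda$ is locally constant, which is the first assertion of (2). In the rest of (2)
we have $\lambda=1$ by hypothesis.

\medskip
\noindent\textbf{The inductive step.}
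We now know that $m_1=m_2=m$, and that for $k=1$,
\begin{equation}\label{eq:induction}
e^{(2)}_a-e_a=t^k\sum_bB_{ab}(x)e_b+O(t^{k+1})\p,\qquad
A^{(2)}_a-A^{(1)}_a=t^{k-1}\alpha_a(x)+O(t^k),
\end{equation}
for some real matrix $B$ and some even matrices $\alpha_a$ acting on $E$. Assume
\eqref{eq:induction} for some $k\geq1$. We shall show that $B=0$ and $\alpha_a=0$, which
gives \eqref{eq:induction} for $k+1$.

By \eqref{eq:P} and \eqref{eq:Omega}, Proposition \ref{prop:compare} applies to $P_1$ and
$P_2$, and $Q(\xi)$ is exactly the expression in (b). So if $n\geq3$, then $\alpha_a=0$
and $B=c(x)\id$. If $n=2$, then $B=c(x)$ is a scalar in any case. When $m=0$ we are done,
because \eqref{eq:H} gives $H_2-H_1=kct^{k-1}+O(t^k)$, and so $c=0$.

Let $m\neq0$. We move $c$ and $\alpha_1$ into the mass term. Put
\[
\lambda=1+ct^k,\qquad s=t+\frac{c\,t^{k+1}}{k+1},\qquad
K=\exp\Big(\frac{t^k}k\gamma_n\gamma_1\alpha_1\Big).
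\]
The matrix $K$ is even, and it equals $1$ if $n\geq3$. If $n=2$, then $\gamma_n\gamma_1$
anticommutes with $\gamma_1$ and $\gamma_2$. In both cases $K\gamma_j=\gamma_jK^{-1}$ for
all $j$. Hence $KP_2K$ has the same first-order part as $P_2$, and
\[
K\gamma_n\p_t\circ K=\gamma_n\p_t-t^{k-1}\gamma_1\alpha_1 .
\]
The last term cancels the term containing $\alpha_1$ in \eqref{eq:induction}. Since $K$
and $\lambda$ are $1+O(t^k)$, we deduce from \eqref{eq:Omega} and \eqref{eq:induction}
that
\[
\lambda^{-1}KP_2K=\lambda^{-1}\gamma_n\p_t+\sum_a\gamma_a\big(e_a+A_a^{(1)}\big)+\Omega_1
-m\lambda^{-1}K^2+\mathcal R,
\]
where $\mathcal R$ denotes any operator of the form $O(t^{k+1})\p+O(t^k)$ with odd
coefficients.

Let $P'$ be this operator written in the coordinates $(x,s)$. The change of coordinates
turns $\lambda^{-1}\p_t$ into $\p_s$, adds $O(s^{k+1})\p_s$ to the $x$-derivatives, and
alters each remaining coefficient by $O(s^{k+1})$. After renaming $s$ as $t$, we
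therefore have
\[
P'-P_1=m\,t^k\Big(c-\frac2k\gamma_n\gamma_1\alpha_1\Big)+O(t^{k+1})+\mathcal R .
\]
Apply Proposition \ref{prop:compare} with $k+1$ in place of $k$. The even part of
$Q(\xi)$ is $m(c-\frac2k\gamma_n\gamma_1\alpha_1)$, so (a) gives $c=0$ and $\alpha_1=0$.
This completes the induction.

The orthonormal frames $(e^{(i)}_a)$ and the matrices $A^{(i)}_a$ thus agree to infinite
order at $t=0$, and so do the metrics and the connection forms. Any other pair of frames
allowed in Theorem \ref{thm:boundary} differs from ours by one and the same
$t$-independent gauge transformation, which preserves this conclusion. \qed

\begin{remark}
All moments of $f$ vanish, so a smoothing operator maps $f_h$ to $O(h^\infty)$. Hence
Lemma \ref{lem:traces} and Theorem \ref{thm:boundary} only need $J\Theta_1-\Theta_2J$ to
be smoothing. As in \cite{Valero}, it is therefore enough to know the full symbol of the
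boundary conjugation map.
\end{remark}

\begin{remark}
It is observed in \cite[\S3.4]{Valero} that for $n=2$ the connection drops out of the
symbol at the expected order. When $m\neq0$ it returns one order later. For example, on
the flat half-plane with $A=ia\,dx$ and $a$ constant, the decaying solutions with large
frequency $\xi$ give the multiplier
$\gamma_2\big(m-i(\xi+a)\gamma_1\big)\big((\xi+a)^2-m^2\big)^{-1/2}$. As $\xi\to+\infty$,
the first term of its expansion that contains $a$ is $-ma\gamma_2\xi^{-2}$.
\end{remark}

\section{Recovering the analytic manifold and bundles}\label{sec:global}

We now assume the hypotheses of Theorem \ref{thm:global}. We write $M^\circ$ for the
interior of $M$, and let $f$ range over $C_c^\infty(\sU,\bV^+)$.

\subsection{Solutions distinguish points}\label{subsec:separate}

We first record a unique continuation property. Suppose that $\psi$ is a smooth solution
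of $(D-m)\psi=0$ on a connected open set $W\subseteq M$, and that it vanishes on a
non-empty open part of $W\cap\p M$. Then $\psi=0$. Indeed, extend the coefficients of $D$
analytically across a point of that part, and extend $\psi$ by zero. Since $D$ has order
one, the extension is a distributional solution, and so it is analytic. Thus $\psi$
vanishes near that point, and by analyticity on all of $W$.

A \emph{match} for a point $x\in M_1^\circ$ is a pair $(y,T)$, where $y\in M_2$ and
$T:(\cE_1)_x\to(\cE_2)_y$ is a unitary isomorphism such that $T\psi^1_f(x)=\psi^2_f(y)$
for all $f$.

\begin{lemma}\label{lem:match}
A point $x\in M_1^\circ$ has at most one match $(y,T)$, and then $y\in M_2^\circ$.
\end{lemma}

\begin{proof}
On either manifold, define $\ell_v(f)=\langle\psi_f(x),v\rangle$ for $v\in\cE_x$. If $x$
is an interior point, there is a distributional section $G_v$, smooth on
$M\setminus\{x\}$, with
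\[
(D-m)G_v=v\delta_x,\qquad\bB^+G_v=0 .
\]
To find it, solve the equation up to a smooth error by a parametrix in $M^\circ$, and
remove the error by solving the chiral boundary value problem. By \eqref{eq:green},
\begin{equation}\label{eq:poisson}
\ell_v(f)=\int_{\sU}\langle\gamma(\nu)f,G_v\rangle .
\end{equation}

Suppose that $\ell_v=\ell_{v'}$, where $v'$ lies over an interior point $x'$. Since
$\gamma(\nu)\bV^+=\bV^-$, the section $G=G_v-G_{v'}$ vanishes on $\sU$. By unique
continuation it vanishes on the connected set $M\setminus\{x,x'\}$, so it is a finite sum
of derivatives of Dirac masses. The principal symbol of $D$ is invertible, so $D-m$ raises
the order of any non-zero sum of this kind by exactly one. But
$(D-m)G=v\delta_x-v'\delta_{x'}$ has order zero. Hence $G=0$ and
$v\delta_x=v'\delta_{x'}$. Thus, for $v\neq0$ over an interior point, $\ell_v$ is non-zero
(take $v'=0$) and determines both $x$ and $v$.

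Now let $(y,T)$ be a match for $x$, so that $\ell_v=\ell_{Tv}$ for all $v\in(\cE_1)_x$. If
$y\in\p M_2$, choose $v\neq0$ with $Tv\in\bV_2^+$. Then $\ell_v(f)=\langle f(y),Tv\rangle$
is supported in at most one point. This is impossible, since $\ell_v$ is non-zero and has a
smooth density by \eqref{eq:poisson}. So $y$ is an interior point, and therefore
$\ell_{Tv}=\ell_v$ determines $y$ and $Tv$ for every $v\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}\label{subsec:proof2}

By a \emph{local isomorphism} on an open set $W\subseteq M_1^\circ$ we mean an analytic map
$\vp:W\to M_2^\circ$, together with an analytic unitary isomorphism
$\Phi:\cE_1|_W\to\vp^*\cE_2$, such that for all $X$ and $f$,
\begin{equation}\label{eq:iso}
\vp^*g_2=g_1,\qquad\nabla\Phi=0,\qquad\Phi\gamma(X)=\gamma(d\vp\,X)\Phi,\qquad
\Phi\psi_f^1=\psi_f^2\circ\vp .
\end{equation}
By Lemma \ref{lem:match}, any two local isomorphisms agree wherever both are defined. They
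therefore glue to a single one, $(\vp,\Phi)$, on the union $W$ of their domains.

\medskip
\noindent\textbf{The isomorphism near $\sU$.}
By Theorem \ref{thm:boundary}, the identification of the two copies of $\sU$ is an isometry
of analytic metrics. It is linear in normal coordinates, hence analytic. Near any
$p\in\sU$, choose the chart $x$ and the frame $(e_j^{(1)})$ of Section \ref{subsec:frames}
to be analytic. We showed in Section \ref{subsec:proof1} that $\eps=1$, and that
$e^{(2)}_a=e^{(1)}_a$ and $A_2=A_1$ to infinite order at $t=0$. In particular, the frame of
$E_2$ is also parallel on the rays from $p$. It follows that all the frames are analytic,
and that $e^{(2)}_a=e^{(1)}_a$ and $A_2=A_1$ on a half-ball about $p$.

Identifying the two half-balls by their coordinates, and the bundles by their frames, we
obtain the first three identities in \eqref{eq:iso}. The fourth follows from
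\eqref{eq:hyp} and unique continuation. So $W$ contains the interior of a half-ball about
each point of $\sU$, and $(\vp,\Phi)$ has boundary values $(\id,J)$ on $\sU$.

\medskip
\noindent\textbf{Continuation to the interior.}
We claim that $W$ is closed in $M_1^\circ$. Let $x_k\in W$ converge to $x\in M_1^\circ$.
Since $M_2$ and the unitary group are compact, we may assume that $y_k=\vp(x_k)\to y$ and
$\Phi_{x_k}\to T$. Then $(y,T)$ is a match for $x$, so $y\in M_2^\circ$ by Lemma
\ref{lem:match}. Consequently there is an $r>0$ such that, for all large $k$, the maps
$\exp_{x_k}$ and $\exp_{y_k}$ are analytic diffeomorphisms from balls of radius $r$ onto
open subsets of the interiors. Fix such a $k$ with $x\in B(x_k,r)$. On this ball, put
\[
\vp'=\exp_{y_k}\circ\,d\vp_{x_k}\circ\exp_{x_k}^{-1},
\]
and define $\Phi'$ by parallel transport of $\Phi_{x_k}$ along corresponding radial
geodesics. Both maps are analytic, and $\Phi'$ is unitary. They agree with $\vp$ and $\Phi$
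near $x_k$, because $\vp$ preserves geodesics and $\Phi$ is parallel. Each equation in
\eqref{eq:iso} is an identity between analytic sections, so it holds for $(\vp',\Phi')$ on
the whole ball. Hence $x\in W$.

By connectedness, $W=M_1^\circ$. Interchanging $M_1$ and $M_2$ gives a local isomorphism
defined on all of $M_2^\circ$, which is inverse to $(\vp,\Phi)$ by the uniqueness of
matches. So $\vp:M_1^\circ\to M_2^\circ$ is a bijective isometry.

\medskip
\noindent\textbf{Extension to the boundary.}
The distance $t$ from a point to $\p M_i$ is the infimum of the lengths of the curves in
$M_i^\circ$ that start at that point and leave every compact subset of $M_i^\circ$.
Therefore $\vp$ preserves $t$, and near the boundary it preserves the gradient $\p_t$. In
normal collars $\p M_i\times(0,\delta)$ it thus has the form
$(x,t)\mapsto(\vp_0(x),t)$, where $\vp_0$ is an analytic diffeomorphism. In analytic frames
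parallel along $\p_t$, the matrix of $\Phi$ does not depend on $t$. Both maps therefore
extend analytically to $t=0$. This proves the first part of the theorem.

\medskip
\noindent\textbf{The line bundle.}
Regard $\Phi$ as a parallel section of
$\Hom(\bS_1,\vp^*\bS_2)\otimes\Hom(E_1,\vp^*E_2)$, and fix $p\in\sU$. Since
$\Phi_p=\sigma_p\otimes\chi_p$, we have $\Phi_x=\sigma_x\otimes\chi_x$ for every
$x\in M_1$, where $\sigma_x$ and $\chi_x$ are the parallel transports of $\sigma_p$ and
$\chi_p$ along a path from $p$ to $x$. Both are unitary. The line $L_x=\C\chi_x$ is
determined by $\Phi_x$, so it does not depend on the path. These lines form an analytic
subbundle $L\subseteq\Hom(E_1,\vp^*E_2)$ that is invariant under parallel transport. Give
$L$ the induced connection $\nabla^L$ and the metric for which $|\chi_x|=1$. Then the
evaluation map
\[
\Phi_E:E_1\otimes L\to\vp^*E_2,\qquad v\otimes\chi'\mapsto\chi'v,
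\]
is a unitary isomorphism that preserves the connections. Near $p$, the identity matrix in
our frames is a parallel section of $L$, because $A_1=A_2$ there. So the curvature of
$\nabla^L$ vanishes near $p$, and by analyticity everywhere. \qed

\begin{proof}[Proof of Corollary \ref{cor:gauge}]
We have $d\vp_p=R_p$, so $\vp$ preserves orientation. If $H^1(M_1,\Z_2)=0$, the spin
structure is unique up to isomorphism, and so $\vp$ lifts. A lift induces a parallel
section of $\Hom(\bS_1,\vp^*\bS_2)$ which equals $\pm\sigma_p$ at $p$. Hence $\sigma_x$
does not depend on the path, and neither does $\chi_x$. Thus $x\mapsto\chi_x$ is a parallel
unitary isomorphism from $E_1$ to $\vp^*E_2$.
\end{proof}

\begin{remark}
In \cite[Corollary 1.1]{Valero}, global gauge equivalence is stated under the hypothesis
$\bS_1\cong\bS_2$ or $E_1\cong E_2$. We use a different hypothesis because isomorphisms
that ignore the connections do not suffice. Take the two spin structures on the flat
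manifold $S^1\times B^3$. Let $E_1$ and $E_2$ be the trivial line bundle, with flat
connections of holonomy $1$ and $-1$. Then $E_1\cong E_2$ as Hermitian bundles, and
$\bS_1\cong\bS_2$ as bundles of Clifford modules. The twisted Dirac operators are
isomorphic, so their boundary conjugation maps are equivalent over any small ball in the
boundary. Yet $A_1$ and $A_2$ are not gauge equivalent.
\end{remark}

\end{document}
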